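\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Semiconformal maps, Picard theorems and a question of Gromov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A three-spheres inequality is proved for semiconformal (horizontally
weakly conformal) maps of class $C^2$, with no assumption of harmonicity
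and no restriction on the critical set. It is used to show that 1) any
bounded semiconformal map $\RR^m\to\RR^n$, $m\geq n\geq 2$, is constant,
which answers a question of Gromov, and any such map of linear growth is
affine, 2) the Schwarz--Pick lemma and, for maps to the $2$-sphere, both
theorems of Picard remain true. In contrast, if $m>n\geq2$ there are
bounded real-analytic $K$-quasiconformal submersions $\RR^m\to\RR^n$ for
every $K>1$. Explicit examples show that the growth condition is sharp.
\end{abstract}

\section{Introduction}

Our subject is Liouville's theorem for maps which lower dimension. Gromov
calls a map conformal if it sends infinitesimal balls onto infinitesimal
balls, and quasiconformal if it sends them onto ellipsoids of bounded
eccentricity; the domain and codomain may have different dimensions. He
asked which parts of classical function theory survive for these maps and,
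in particular (see \cite{Zorich}):

\begin{quote}
{\em Is every bounded conformal map $\RR^{n+1}\to\RR^n$, $n\geq2$,
constant?}
\end{quote}

We first show (Theorem \ref{th:Liouville} and Corollary \ref{cor:Gromov})
that the answer is yes for maps of class $C^2$, and in every codimension:
{\em a conformal map $\RR^m\to\RR^n$, $m\geq n\geq2$, of sublinear growth
is constant, and one of linear growth is affine}. For $m\geq3$ and $n=2$
there are non-affine examples of every order of growth greater than $1$
(Example \ref{ex:order}). We also obtain the Schwarz--Pick lemma with its
sharp constant (Theorem \ref{th:Schwarz}) and, for maps to the $2$-sphere,
the little and great Picard theorems (Theorem \ref{th:Picard}) and
Nevanlinna's bound on totally ramified values (Theorem \ref{th:ramified}).

We then show (Theorem \ref{th:qc}) that the quasiconformal version of the
question has the opposite answer: {\em for $m>n\geq2$ and any $K>1$, there
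is a bounded real-analytic $K$-quasiconformal submersion
$\RR^m\to\RR^n$}. For $m=n$ no such map exists, by the Liouville theorem
for quasiregular maps.

The background to these results is as follows.

{\em A conformal map in Gromov's sense\/} (\S\ref{subsec:def}) is what is
usually called a {\em semiconformal\/} or {\em horizontally weakly
conformal\/} map, and we use the first of these names. A complex-valued
function $\phi$ on $\RR^m$ is semiconformal when
\begin{equation}\label{eikonal}
\sum_{j=1}^m\Big(\frac{\pa\phi}{\pa x_j}\Big)^2=0 .
\end{equation}
For $m\geq3$ this equation is not elliptic. Its real-analytic local
solutions are plentiful \cite{Nurowski}, and in three dimensions it is
closely tied to CR geometry \cite{BE}.

{\em A harmonic morphism\/} is a semiconformal map which is also harmonic
\cite{Fuglede,BWbook}. For harmonic morphisms between Euclidean spaces,
Liouville's theorem follows from that for harmonic functions; finer growth
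theorems are in \cite{KW}. Polynomial semiconformal maps are harmonic
\cite{ABB}, but Baird and Ghandour \cite{BG} found an entire solution of
(\ref{eikonal}) on $\RR^3$ which is not. Thus Gromov's question cannot be
reduced to linear potential theory.

The question was taken up by Zorich \cite{Zorich}, who gave arguments for
an affirmative answer which are put forward for quasiconformal maps as
well. By Theorem \ref{th:qc} the quasiconformal statement is false, so
that a proof has to use conformality exactly.

We use it by differentiating it once. This shows that each component of
the map is harmonic along some $2$-plane containing its gradient (Lemma
\ref{lem:identity}). We have no control over that plane, but none is
needed, because $\log|x|$ is harmonic along {\em every\/} $2$-plane
containing its gradient. Comparing the two gives a version of Hadamard's
three-circles theorem (Theorem \ref{th:three}). The comparison is of the
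kind used by Liu \cite{Liu} for holomorphic functions on K\"ahler
manifolds, where the plane is a complex line, and Theorem
\ref{th:Schwarz} is the counterpart of the Schwarz lemmas of Ahlfors
\cite{Ahlfors} and Yau \cite{Yau}. The quasiconformal maps of \S\ref{sec:qc}
are built by corrugation, in the manner of Nash \cite{Nash} and Gromov
\cite{Gromov}. Two derivatives are used in the comparison, and we make no
claim about semiconformal maps which are only $C^1$.

\section{Semiconformal maps and a maximum principle}

In this section we derive the pointwise inequality on which the Liouville
theorem rests. Throughout, $M^m$ and $N^n$ are connected smooth Riemannian
manifolds with $m\geq n\geq2$, and maps are of class $C^2$ unless more is
stated.

\subsection{Definitions}\label{subsec:def}

A map $\phi:M\to N$ is {\em semiconformal\/} if there is a function
$\lambda:M\to[0,\infty)$, the {\em dilation}, such that
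\begin{equation}\label{SC}
d\phi_x\circ(d\phi_x)^*=\lambda(x)^2\,\mathrm{Id}\qquad(x\in M).
\end{equation}
Thus $\lambda(x)$ is the operator norm of $d\phi_x$. If $\lambda(x)>0$,
then $d\phi_x$ maps the {\em horizontal space\/} $(\ker d\phi_x)^\perp$
onto $T_{\phi(x)}N$ and multiplies lengths in it by $\lambda(x)$. Taking
the trace of (\ref{SC}) shows that $\lambda^2$ is $C^1$. Semiconformality
is preserved by conformal changes of either metric and by composition.

A map $\phi:\RR^m\to\RR^n$ is {\em $K$-quasiconformal\/} if, at each point,
the largest of the $n$ singular values of $d\phi$ is at most $K$ times the
smallest. For $K=1$ this is (\ref{SC}).

\subsection{A second order identity}

We write $\nabla d\phi$ for the second fundamental form of $\phi$. It is
symmetric, and for a $C^2$ function $v$ on $N$,
\begin{equation}\label{chain}
\Hess(v\circ\phi)(X,X)=\Hess v(d\phi X,d\phi X)
+\ip{\nabla d\phi(X,X)}{\grad v}.
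\end{equation}
The next identity follows from the standard formula for $\nabla d\phi$ on
horizontal vectors (see \cite{BWbook}); we give the proof to make clear
that two derivatives suffice.

\begin{lemma}\label{lem:identity}
Let $\phi$ be semiconformal with $\lambda(x)>0$, and let $X,Y$ be
orthonormal horizontal vectors at $x$. Then
$$
\ip{\nabla d\phi(X,X)+\nabla d\phi(Y,Y)}{d\phi X}=0 .
$$
\end{lemma}

\begin{proof}
For horizontal vectors $Z,A,B$ at $x$ put
$\beta(Z,A,B)=\ip{\nabla d\phi(Z,A)}{d\phi B}$. Differentiate (\ref{SC})
covariantly along $Z$, apply the result to $d\phi A$ and pair it with
$d\phi B$. Since $(d\phi)^*d\phi A=\lambda^2A$, and likewise for $B$, we
obtain after division by $\lambda^2$
$$
\beta(Z,A,B)+\beta(Z,B,A)=Z(\lambda^2)\ip{A}{B}.
$$
Hence $\beta(X,X,X)=\frac12X(\lambda^2)$. As $\beta$ is symmetric in its
first two arguments, we also have
$$
\beta(Y,Y,X)=-\beta(Y,X,Y)=-\beta(X,Y,Y)=-\tfrac12X(\lambda^2).
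$$
Adding gives the result.
\end{proof}

\subsection{Comparison with functions of distance}

Call a $C^2$ function $v$ on an open subset of $N$ {\em admissible\/} if
$$
\Hess v(\xi,\xi)+\Hess v(\eta,\eta)\geq0
$$
whenever $\grad v\neq0$, $\xi=\grad v/|\grad v|$ and $\eta$ is a unit
vector orthogonal to $\xi$. Linear functions on $\RR^n$ are admissible.

\begin{proposition}\label{prop:touch}
Let $\phi$ be semiconformal near $x$, let $v$ be admissible near
$\phi(x)$, and put $u=v\circ\phi$. Let $\rho$ be a $C^2$ function near $x$
with $|\grad\rho|\equiv1$, and let $\psi$ be a $C^2$ function of one
variable with $\psi'(\rho(x))\neq0$. If $u-\psi\circ\rho$ has a local
maximum at $x$, then there is a unit vector $Y\perp\grad\rho$ at $x$ with
$$
\psi''(\rho(x))+\psi'(\rho(x))\Hess\rho(Y,Y)\geq0 .
$$
\end{proposition}

\begin{proof}
At $x$ we have $(d\phi)^*\grad v=\grad u=\psi'\grad\rho\neq0$. So
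$\lambda(x)>0$, the unit vector $X=\grad\rho$ is horizontal and, by
(\ref{SC}), $d\phi X$ is a non-zero multiple of $\grad v$. Since $n\geq2$
there is a horizontal unit vector $Y\perp X$. By (\ref{chain}) and Lemma
\ref{lem:identity},
$$
\Hess u(X,X)+\Hess u(Y,Y)
=\Hess v(d\phi X,d\phi X)+\Hess v(d\phi Y,d\phi Y).
$$
The right-hand side is non-negative, because $v$ is admissible and
$d\phi X$, $d\phi Y$ are orthogonal and of equal length. On the other
hand, at a local maximum,
$$
\Hess u\leq\psi''\,d\rho\otimes d\rho+\psi'\Hess\rho ,
$$
and $\Hess\rho(X,X)=0$ since $|\grad\rho|\equiv1$. The result follows.
\end{proof}

Note that the point of contact is automatically a regular point of $\phi$.
This is why nothing need be known about the critical set.

For $c>0$ put
$$
s_c(r)=\frac{\sinh cr}{c},\qquad \tau_c(r)=\frac2c\tanh\frac{cr}2 ,
$$
and put $s_0(r)=\tau_0(r)=r$. In all cases $(\log\tau_c)'=1/s_c$, and
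$\tau_c(r)/r\to1$ as $r\to0$. We recall the {\em Hessian comparison
theorem\/} \cite{Petersen}. Let $\rho$ be the distance from a point in a
complete manifold, and let $Y$ be a unit vector orthogonal to $\grad\rho$.
If the sectional curvature is at least $-a^2$, then
$\Hess\rho(Y,Y)\leq(s_a'/s_a)(\rho)$ away from that point and its cut
locus. If the manifold is simply connected and the sectional curvature is
at most $-b^2$, then $\rho$ is smooth where it is positive and
$\Hess\rho(Y,Y)\geq(s_b'/s_b)(\rho)$.

In the second case $\log\tau_b(\rho)$ is admissible on $\{\rho>0\}$.
Indeed, its Hessian equals $-s_b'/s_b^2$ on the radial unit vector and is
at least $s_b'/s_b^2$ on any unit vector orthogonal to it.

\section{Three spheres and the Liouville theorem}

In this section we apply Proposition \ref{prop:touch} on spherical shells,
and deduce the Schwarz lemma and the answer to Gromov's question.

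\subsection{The three-spheres inequality}

Let $a,b\geq0$. Suppose that $M$ is complete with sectional curvature at
least $-a^2$, and that $N$ is complete and simply connected with sectional
curvature at most $-b^2$. For a map $\phi:M\to N$ and $p\in M$ put
$$
D_p(r)=\max\{d(\phi(x),\phi(p)):d(x,p)\leq r\},\qquad
T_p(r)=\tau_b(D_p(r)).
$$

\begin{theorem}\label{th:three}
Let $\phi:M\to N$ be semiconformal and let $0<r_1<r<r_2$. Define
$\theta\in(0,1)$ by $\tau_a(r)=\tau_a(r_1)^{1-\theta}\tau_a(r_2)^\theta$.
Then
\begin{equation}\label{three}
T_p(r)\leq T_p(r_1)^{1-\theta}\,T_p(r_2)^\theta .
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=d(\cdot,p)$ and $u=\log\tau_b\big(d(\phi(\cdot),\phi(p))\big)$,
a continuous function with values in $[-\infty,\infty)$. Write
$t_i=\log\tau_a(r_i)$ and choose real numbers $c_1<c_2$ with
$c_i>\log T_p(r_i)$. Let $\ell$ be the affine function with
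$\ell(t_i)=c_i$, and set
$$
\chi(t)=\ell(t)+\ep(t-t_1)(t_2-t),\qquad \psi=\chi\circ\log\tau_a ,
$$
where $\ep>0$ is so small that $\chi'>0$ on $[t_1,t_2]$. On $[r_1,r_2]$
we then have
\begin{equation}\label{strict}
\psi'>0,\qquad \psi''+\frac{s_a'}{s_a}\,\psi'=-\frac{2\ep}{s_a^2}<0 .
\end{equation}

We claim that $u\leq\psi\circ\rho$ on the compact shell
$r_1\leq\rho\leq r_2$. This holds where $\rho=r_1$ or $\rho=r_2$. So if the
claim fails, $u-\psi\circ\rho$ has a positive maximum at a point $x$ with
$r_0=\rho(x)\in(r_1,r_2)$. There $\phi(x)\neq\phi(p)$, so that near $x$
the function $u$ is the pull-back of an admissible function.

As $x$ may lie in the cut locus of $p$, we use Calabi's device
\cite{Calabi}. Let $\gamma$ be a minimizing geodesic of unit speed from
$p$ to $x$ and, for $0<\delta<r_0$, put
$\rho_\delta=\delta+d(\cdot,\gamma(\delta))$. This function is smooth near
$x$ and satisfies $\rho_\delta\geq\rho$, with equality at $x$. Since
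$\psi$ is increasing, $u-\psi\circ\rho_\delta$ also has a local maximum at
$x$. Proposition \ref{prop:touch} and the Hessian comparison theorem give
$$
\psi''(r_0)+\psi'(r_0)\,(s_a'/s_a)(r_0-\delta)\geq0 .
$$
Letting $\delta\to0$ contradicts (\ref{strict}), and the claim is proved.

Since also $u<c_1$ where $\rho\leq r_1$, it follows that
$\log T_p(r)\leq\psi(r)$. Letting $\ep\to0$ gives
$\log T_p(r)\leq(1-\theta)c_1+\theta c_2$. Finally let $c_i$ decrease to
$\log T_p(r_i)\in[-\infty,\infty)$. This can be done with $c_1<c_2$
because $T_p(r_1)\leq T_p(r_2)$.
\end{proof}

\begin{corollary}\label{cor:monotone}
The ratio $\Lambda_p(r)=T_p(r)/\tau_a(r)$ is non-decreasing in $r$ and
tends to $\lambda(p)$ as $r\to0$. If $a=0$ and $\Lambda_p$ is bounded, then
$\Lambda_p\equiv\lambda(p)$.
\end{corollary}

\begin{proof}
The limit at $0$ is the operator norm of $d\phi_p$. By (\ref{three}),
\begin{equation}\label{three2}
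\Lambda_p(r)\leq\Lambda_p(r_1)^{1-\theta}\Lambda_p(r_2)^\theta .
\end{equation}
As $r_1\to0$ we have $\theta\to1$ while $\Lambda_p(r_1)$ stays bounded, so
$\Lambda_p(r)\leq\Lambda_p(r_2)$. If $a=0$, then $\theta\to0$ as
$r_2\to\infty$. So if $\Lambda_p$ is bounded, (\ref{three2}) also gives
$\Lambda_p(r)\leq\Lambda_p(r_1)$, and $\Lambda_p$ is constant.
\end{proof}

\subsection{The Schwarz lemma}

\begin{theorem}\label{th:Schwarz}
Let $M$ be complete with sectional curvature at least $-a^2$, and let $N$
be complete with sectional curvature at most $-b^2$, where $a\geq0$ and
$b>0$. Then every semiconformal map $\phi:M\to N$ has dilation
$\lambda\leq a/b$. In particular, $\phi$ is constant if $a=0$, and
semiconformal maps between hyperbolic spaces do not increase distance.
\end{theorem}

\begin{proof}
Passing to universal covers, we may assume that $N$ is simply connected.
Since $\tau_b<2/b$, Corollary \ref{cor:monotone} gives
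$\lambda(p)\leq2/(b\,\tau_a(r))$ for all $r$. Let $r\to\infty$.
\end{proof}

We shall need the following Euclidean form of this result.

\begin{corollary}\label{cor:halfspace}
Let $\phi$ be a semiconformal map from a ball $B(x,r)\subset\RR^m$ into an
open half-space $H\subset\RR^n$. Then its Euclidean dilation satisfies
$$
\lambda(x)\leq\frac2r\,d(\phi(x),\pa H).
$$
\end{corollary}

\begin{proof}
Give the ball and the half-space their Poincar\'e metrics of curvature
$-1$. These have length densities $2/r$ at $x$ and $1/d(\phi(x),\pa H)$ at
$\phi(x)$. Now apply Theorem \ref{th:Schwarz} with $a=b=1$.
\end{proof}

\subsection{Maps of linear growth and Gromov's question}

\begin{theorem}\label{th:Liouville}
Let $M$ be complete with non-negative sectional curvature, and let
$\phi:M\to\RR^n$ be semiconformal. Suppose that, for some $p\in M$,
$$
L=\liminf_{r\to\infty}\frac{D_p(r)}{r}<\infty .
$$
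Then $\lambda\equiv L$ and $\nabla d\phi\equiv0$.
\end{theorem}

\begin{proof}
Take $a=b=0$. For $p,p'\in M$ we have
$D_{p'}(r)\leq D_p(r+d(p,p'))+|\phi(p)-\phi(p')|$, so $L$ does not depend
on $p$. By Corollary \ref{cor:monotone}, $D_p(r)/r$ is non-decreasing,
hence bounded by $L$, hence identically equal to $\lambda(p)$. Thus
$\lambda\equiv L$. If $L=0$ we are done.

Suppose that $L>0$. Fix a unit vector $e\in\RR^n$ and put
$u=\ip{\phi}{e}/L$. By (\ref{SC}), $|\grad u|\equiv1$. The integral curve
$\gamma$ of $\grad u$ with $\gamma(0)=x$ is therefore defined for all time,
has unit speed, and satisfies $u(\gamma(t))=u(x)+t$. As $u$ is
$1$-Lipschitz, $\gamma$ minimizes length on every interval. Hence, for
$t>0$, the point $x$ is not in the cut locus of $\gamma(-t)$, and
$$
u\leq u(\gamma(-t))+d(\cdot,\gamma(-t)),\quad\mbox{with equality at }x.
$$
By Hessian comparison, the eigenvalues of $\Hess u$ at $x$ are at most
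$1/t$. Letting $t\to\infty$ gives $\Hess u\leq0$, and replacing $e$ by
$-e$ gives $\Hess u=0$.
\end{proof}

Taking $M=\RR^m$ we obtain the answer to Gromov's question.

\begin{corollary}\label{cor:Gromov}
Let $m\geq n\geq2$, let $\phi:\RR^m\to\RR^n$ be a semiconformal map of
class $C^2$, and put
$L=\liminf_{r\to\infty}r^{-1}\max_{|x|\leq r}|\phi(x)|$.

{\rm(i)} If $L=0$, and in particular if $\phi$ is bounded, then $\phi$ is
constant.

{\rm(ii)} If $0<L<\infty$, then $\phi$ is an orthogonal projection followed
by a similarity of ratio $L$.
\end{corollary}

\begin{remark}
A non-constant semiconformal map $\RR^m\to\RR^n$ has dense image. For if it
omitted a ball, its composition with the inversion in that ball would be
bounded and semiconformal.
\end{remark}

\section{Picard theorems}

In this section we study the values taken by a semiconformal map to the
Riemann sphere $S^2$.

\subsection{Omitted values}

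We begin with the analogue of Riemann's theorem on removable singularities.
Write $B^*=\{x\in\RR^m:0<|x|<1\}$ and $S_r=\{|x|=r\}$.

\begin{proposition}\label{prop:removable}
A bounded semiconformal map $\phi:B^*\to\RR^n$ has a limit at $0$. This
limit lies in the convex hull of $\phi(S_r)$ for each $r\in(0,1)$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$ and put $u=\ip{\phi}{e}$. For $\ep>0$ the function
$\psi(r)=\ep\sqrt{\log(1/r)}$ satisfies $\psi'\neq0$ and
$\psi''+\psi'/r<0$ on $(0,1)$. For $\rho(x)=|x|$ we have
$\Hess\rho(Y,Y)=1/\rho$ for every unit vector $Y\perp x$. So, by
Proposition \ref{prop:touch}, $u-\psi\circ\rho$ has no local maximum in
$B^*$. It tends to $-\infty$ at $0$, so its maximum over $0<|x|\leq r$ is
attained on $S_r$. Letting $\ep\to0$, and arguing in the same way for $-e$,
we find
\begin{equation}\label{maxmin}
\min_{S_r}u\leq u(x)\leq\max_{S_r}u\qquad(0<|x|\leq r).
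\end{equation}
In particular $\mu(r)=\min_{S_r}u$ is monotone, and has a finite limit
$\mu_0$ as $r\to0$.

Let $r<1/2$ and $x\in S_r$. By (\ref{maxmin}), $\phi$ maps $B(x,r)$ into
the half-space $\{y:\ip{y}{e}>\mu(2r)-r\}$. Since $|\grad u|=\lambda$,
Corollary \ref{cor:halfspace} shows that the gradient of
$\log(u-\mu(2r)+r)$ has length at most $2/r$ on $S_r$. Any two points of
$S_r$ are joined in $S_r$ by an arc of length at most $\pi r$. Hence, on
$S_r$,
$$
0<u-\mu(2r)+r\leq \exp(2\pi)\big(\mu(r)-\mu(2r)+r\big).
$$
The right-hand side tends to $0$ with $r$, so $u(x)\to\mu_0$ as $x\to0$.
As $e$ is arbitrary, $\phi$ has a limit at $0$, and the last assertion
follows from (\ref{maxmin}).
\end{proof}

\begin{theorem}\label{th:Picard}
{\rm(i)} A semiconformal map $\RR^m\to S^2$ which omits three points is
constant.

{\rm(ii)} Let $m\geq3$. A semiconformal map $B^*\to S^2$ which omits three
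points extends continuously to $0$, and the extension omits the same three
points.
\end{theorem}

\begin{proof}
The complement $N$ of three points in $S^2$ is conformally covered by the
unit disc, and so carries a complete conformal metric of curvature $-1$.
Part (i) is thus a case of Theorem \ref{th:Schwarz}. In (ii), $B^*$ is
simply connected, so the map lifts to a semiconformal map into the unit
disc. By Proposition \ref{prop:removable} the lift has a limit at $0$ which
lies in the open disc. Projecting to $N$ gives the result.
\end{proof}

\subsection{Ramified values}

To treat metrics on the codomain which are not complete, we follow Ahlfors
\cite{Ahlfors} and apply the maximum principle to the dilation. In this
subsection maps are $C^\infty$. We use O'Neill's theorem \cite{ONeill}: a
Riemannian submersion sends each horizontal $2$-plane to a plane whose
sectional curvature is at least as large. (For the full curvature equations
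of a semiconformal submersion, see \cite[Chapter 11]{BWbook}.)

\begin{proposition}\label{prop:Ahlfors}
Let $N$ be a Riemannian manifold, not necessarily complete, which has at
each point at least one $2$-plane of sectional curvature at most $-1$. Let
$\phi:\Omega\to N$ be a $C^\infty$ semiconformal map on an open set
$\Omega\subset\RR^m$. Suppose that its dilation $\lambda$, extended by zero
outside $\Omega$, is continuous on $\RR^m$. Then $\lambda\equiv0$.
\end{proposition}

\begin{proof}
Let $g_R$ be the Poincar\'e metric of curvature $-1$ on the ball $|x|<R$.
The dilation of $\phi$ with respect to $g_R$ is
$\lambda_R=\lambda\,(R^2-|x|^2)/(2R)$. Unless this vanishes throughout the
ball, it attains a positive maximum at a point $x\in\Omega$ with $|x|<R$.
Near $x$, the map $\phi$ is a Riemannian submersion for the metric
$\lambda_R^2\,g_R$.

Let $X,Y$ be horizontal $g_R$-orthonormal vectors at $x$ whose images span
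a plane of curvature at most $-1$, and put $w=\log\lambda_R$. Since
$dw_x=0$, the curvature of $\lambda_R^2\,g_R$ on the plane spanned by $X$
and $Y$ is
$$
\lambda_R^{-2}\big(-1-\Hess w(X,X)-\Hess w(Y,Y)\big)\geq-\lambda_R^{-2}.
$$
By O'Neill's theorem it is at most $-1$. Hence $\lambda_R(x)\leq1$, so that
$\lambda_R\leq1$ on the whole ball. Now let $R\to\infty$.
\end{proof}

Taking $\Omega=\RR^m$ and rescaling, we see for instance that there is no
non-constant $C^\infty$ semiconformal map from $\RR^m$ to a compact manifold
of negative scalar curvature.

For an integer $k\geq2$, say that $\phi:\RR^m\to S^2$ is {\em ramified to
order $k$ over\/} $q$ if, in a local coordinate at $q$, all derivatives of
$\phi$ of orders $1,\dots,k-1$ vanish at every point of $\phi^{-1}(q)$. An
omitted value satisfies this for all $k$.

\begin{theorem}\label{th:ramified}
Let $\phi:\RR^m\to S^2$ be a non-constant $C^\infty$ semiconformal map which
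is ramified to orders $k_1,\dots,k_l$ over distinct points
$q_1,\dots,q_l$. Then
$$
\sum_{j=1}^l\Big(1-\frac1{k_j}\Big)\leq2 .
$$
\end{theorem}

\begin{proof}
Suppose not, and choose $\beta_j\in(1/k_j,1)$ with $\sum(1-\beta_j)>2$. By
a theorem of Picard and Heins \cite{Heins}, under this inequality
$N=S^2\setminus\{q_1,\dots,q_l\}$ carries a smooth conformal metric of
curvature $-1$ whose length density is comparable to $|\zeta|^{\beta_j-1}$
in a complex coordinate $\zeta$ centred at $q_j$. Put
$E=\phi^{-1}\{q_1,\dots,q_l\}$, and let $\sigma$ be the dilation of
$\phi:\RR^m\setminus E\to N$. We show that $\sigma$ tends to $0$ at $E$.

Let $\phi(x_0)=q_j$. Near $x_0$, use $\zeta$ to regard $\phi$ as a
complex-valued function, with Euclidean dilation $\lambda$, and drop the
index $j$. For $x\notin E$ close to $x_0$ put $r=d(x,E)$. Taylor's theorem
at a nearest point of $E$ gives $0<|\phi|<Cr^k$ on $B(x,r)$, with $C$
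independent of $x$. A branch of $\log(\phi/(Cr^k))$ therefore maps this ball
semiconformally into the left half-plane. With
$s=|\phi(x)|/(Cr^k)\in(0,1)$, Corollary \ref{cor:halfspace} gives
$$
\frac{\lambda(x)}{|\phi(x)|}\leq\frac2r\log\frac1s ,
$$
and so
$$
\sigma(x)\leq C'\lambda(x)|\phi(x)|^{\beta-1}
\leq C''r^{k\beta-1}\,s^\beta\log\frac1s .
$$
This tends to $0$ as $x\to x_0$, because $k\beta>1$ and
$s^\beta\log(1/s)$ is bounded.

By Proposition \ref{prop:Ahlfors}, $d\phi=0$ outside $E$. Since $k_j\geq2$,
also $d\phi=0$ on $E$. Thus $\phi$ is constant, a contradiction.
\end{proof}

\section{Quasiconformal maps}\label{sec:qc}

In this section we show that Corollary \ref{cor:Gromov} fails as soon as any
distortion is allowed.

\begin{theorem}\label{th:qc}
Let $m>n\geq2$ and $K>1$. Then there is a bounded real-analytic
$K$-quasiconformal submersion $\RR^m\to\RR^n$.
\end{theorem}

We start from any bounded submersion and reduce its distortion by adding
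small, rapidly oscillating terms.

\subsection{Reducing the distortion of a linear map}

For a linear surjection $A:\RR^m\to\RR^n$ let $|A|$ be its Hilbert--Schmidt
norm, and put
$$
G=AA^T,\qquad \Phi(A)=\log\frac{\tr G}{n}-\frac1n\log\det G .
$$
The function $\Phi$ is invariant under scaling. By the inequality of the
arithmetic and geometric means, $\Phi\geq0$, with equality exactly when $G$
is scalar. The sets $\{|A|=1,\ \Phi(A)\leq E\}$ are compact. Consequently,
{\em for each $K>1$ there is $\ep\in(0,1)$ such that $A$ is
$K$-quasiconformal whenever $\Phi(A)<2\ep$}.

\begin{lemma}\label{lem:loop}
Let $m>n$ and $\Phi(A_0)>0$. Then there are an open cone $\Uu$ of linear
surjections containing $A_0$, a unit vector $k\in\RR^m$, constants
$\gamma_0,C_0>0$ and smooth maps $c,d:\Uu\to\RR^n$ such that
\begin{equation}\label{loop}
w(A,s,\theta)=-s^2\cos2\theta\;c(A)+2s\sin\theta\;d(A)
\end{equation}
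has the following properties for all $A\in\Uu$, $s\in[0,1]$ and
$\theta\in\RR$: the map $A+wk^T$ is surjective, and
$$
|w|\leq C_0s|A|,\qquad \Phi(A+wk^T)\leq\Phi(A)-\gamma_0s^2 .
$$
\end{lemma}

\begin{proof}
It is enough to work on the sphere $|A|=1$ and to extend $c$ and $d$
homogeneously with degree one. Consider the quadratic form
$$
q_A(y)=\frac{|y|^2}{\tr G}-\frac1n\ip{G^{-1}y}{y}
$$
on $\RR^n$. If $\Phi$ is regarded as a function of $G$, then $q_A(y)$ is its
derivative in the direction $yy^T$. Since $A_0A_0^T$ is not scalar, we can
choose eigenvectors $e_+$ and $e_-$ for its largest and smallest eigenvalues
with $q_{A_0}(e_\pm)=\pm1$. They are orthogonal for $q_{A_0}$.

Let $\delta>0$ be small. As $A_0$ is surjective and has a non-zero kernel,
there is a {\em unit\/} vector $k$ with $A_0k=\delta e_+$. Put $c(A)=Ak$.
For $A$ near $A_0$ we have $q_A(c)>\delta^2/2$, and the Gram--Schmidt
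process applied to $e_-$ gives a smooth map $d$ with $d(A_0)=\delta e_-$
such that $d$ is $q_A$-orthogonal to $c$ and $q_A(d)=-q_A(c)$. After
shrinking the neighbourhood we have $|c|,|d|\leq C_1\delta$. Here and below
the constants $C_1,C_2,C_3$ depend only on $A_0$.

Put $y=c+w=(1-s^2\cos2\theta)\,c+2s\sin\theta\,d$. Since $|k|=1$ and $Ak=c$,
$$
(A+wk^T)(A+wk^T)^T=G+H,\qquad H=yy^T-cc^T ,
$$
and $|H|\leq C_2\delta^2s$. In particular $G+H$ is positive definite for
small $\delta$. Using $\cos2\theta+2\sin^2\theta=1$ we compute
\begin{align*}
q_A(y)-q_A(c)&=q_A(c)\big((1-s^2\cos2\theta)^2-4s^2\sin^2\theta-1\big)\\
&=q_A(c)\big(-2s^2+s^4\cos^22\theta\big)\leq-\tfrac12\delta^2s^2 .
\end{align*}
Taylor's theorem in the variable $G$ now gives
$$
\Phi(A+wk^T)\leq\Phi(A)-\tfrac12\delta^2s^2+C_3\delta^4s^2 .
$$
Fix $\delta$ with $C_3\delta^2\leq1/4$ and take $\gamma_0=\delta^2/4$. The
bound on $|w|$ is clear.
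\end{proof}

\subsection{Reducing the distortion of a submersion}

\begin{lemma}\label{lem:step}
Let $m>n$ and $0<\ep<E$. There is $\gamma>0$, depending only on these
numbers, with the following property. Let $\phi:\RR^m\to\RR^n$ be a
$C^\infty$ submersion, $P$ a compact set on which
$\ep\leq\Phi(d\phi)\leq E$, $V$ an open neighbourhood of $P$, and $\eta>0$.
Then there is a $C^\infty$ submersion $\widetilde\phi$, equal to $\phi$
outside $V$, such that
$$
|\widetilde\phi-\phi|\leq\eta\quad\mbox{and}\quad
\Phi(d\widetilde\phi)\leq\Phi(d\phi)+\eta\quad\mbox{on }\RR^m,
$$
while $\Phi(d\widetilde\phi)\leq\Phi(d\phi)-\gamma$ on $P$.
\end{lemma}

\begin{proof}
We first fix the constants. By compactness, finitely many cones $\Uu$ from
Lemma \ref{lem:loop} cover $\{\ep\leq\Phi\leq E\}$, and we may use the same
$\gamma_0$ and $C_0$ for all of them. Moreover there is $\kappa\in(0,1)$
such that, whenever $\ep\leq\Phi(A)\leq E$, the compact ball
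$$
\mathcal B(A)=\{B:|B-A|\leq2\kappa|A|\}
$$
lies in one of these cones. Choose $s_0\in(0,1)$ with
\begin{equation}\label{s0}
(1+2C_0s_0)^{2^m}-1\leq\kappa/2 ,
\end{equation}
and put $\gamma=\gamma_0s_0^2/2$.

Now let $\phi$, $P$, $V$ and $\eta$ be given. Take a fine cubical grid, let
$Q_1,\dots,Q_J$ be its closed cubes which meet $P$, and let $Q_j'$ be the
concentric open cubes of twice the side. Each point lies in at most $2^m$ of
the $Q_j'$. Let $A_j$ be the value of $d\phi$ at some point of $Q_j\cap P$.
If the grid is fine enough, then $Q_j'\subset V$ and
$|d\phi-A_j|\leq\kappa|A_j|$ on $Q_j'$. Choose smooth functions $s_j$ with
compact support in $Q_j'$ such that $0\leq s_j\leq s_0$, and $s_j=s_0$ on
$Q_j$.

We define maps $\phi_0=\phi,\phi_1,\dots,\phi_J$ in turn, in such a way that
$\phi_j=\phi_{j-1}$ outside the support of $s_j$ and
\begin{equation}\label{increment}
|d\phi_j-d\phi_{j-1}|\leq2C_0s_0|d\phi_{j-1}| .
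\end{equation}
At any point at most $2^m$ of these steps alter the differential. So
(\ref{s0}) and (\ref{increment}) show that each $\phi_i$ already defined
satisfies $|d\phi_i-d\phi|\leq(\kappa/2)|d\phi|$. It follows that $d\phi_i$
lies in $\mathcal B(A_j)$ on $Q_j'$, for every $j$. In particular $\phi_i$ is
a submersion.

Suppose that $\phi_{j-1}$ has been defined. Take the data $k,c,d,w$ of a cone
containing $\mathcal B(A_j)$. The function
$$
W(A,s,\theta)=-\tfrac12s^2\sin2\theta\;c(A)-2s\cos\theta\;d(A)
$$
is periodic in $\theta$, vanishes for $s=0$, and has $\pa W/\pa\theta=w$.
For large $\nu$ set
$$
\phi_j(x)=\phi_{j-1}(x)
+\frac1\nu\,W\big(d\phi_{j-1}(x),s_j(x),\nu\ip{k}{x}\big)
$$
on $Q_j'$, and $\phi_j=\phi_{j-1}$ elsewhere. Then, uniformly as
$\nu\to\infty$,
$$
\phi_j=\phi_{j-1}+O(1/\nu),\qquad
d\phi_j=d\phi_{j-1}+w\big(d\phi_{j-1},s_j,\nu\ip{k}{x}\big)k^T+O(1/\nu).
$$
By Lemma \ref{lem:loop} we can therefore take $\nu$ so large that
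(\ref{increment}) holds and, with $\eta'=\min(\eta,\gamma)/J$,
$$
|\phi_j-\phi_{j-1}|\leq\eta',\qquad
\Phi(d\phi_j)\leq\Phi(d\phi_{j-1})-\gamma_0s_j^2+\eta' .
$$
Put $\widetilde\phi=\phi_J$ and sum these inequalities over $j$. At each
point of $P$ some $s_j$ equals $s_0$, and $\gamma_0s_0^2=2\gamma$, so the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:qc}]
Choose $\ep\in(0,1)$ so that $\Phi<2\ep$ implies $K$-quasiconformality.
Start with the bounded submersion $(\arctan x_1,\dots,\arctan x_n)$ and
modify it in stages $j=1,2,\dots$. Stage $j$ concerns the sets
$$
P_j=\{j-1\leq|x|\leq j\},\qquad V_j=\{j-2<|x|<j+1\}.
$$
Write $\phi$ for the current map. At the start of the stage put
$E=1+\max_{P_j}\Phi(d\phi)$, take $\gamma$ from Lemma \ref{lem:step}, and
choose an integer $I>E/\gamma$. Apply that lemma $I$ times, each time with
$$
P=\{x\in P_j:\Phi(d\phi_x)\geq\ep\},\qquad V=V_j,\qquad \eta=2^{-j}\ep/I .
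$$
The bound $\Phi(d\phi)\leq E$ on $P_j$ persists, since the increases during
the stage add up to less than $1$. A point of $P_j$ cannot belong to $P$ at
all $I$ steps, for then $\Phi(d\phi)$ would become negative there. So at some
moment $\Phi(d\phi)<\ep$ at that point.

The sets $V_j$ are locally finite, so the process defines a $C^\infty$
submersion $\phi$. The numbers $\eta$ used at all the steps of all the stages
have sum $\ep$. Hence $\phi$ is bounded and $\Phi(d\phi)<2\ep$ everywhere.

Finally, by Whitney's approximation theorem \cite{Whitney}, for any
continuous function $h>0$ on $\RR^m$ there is a real-analytic map
$\widehat\phi$ with $|\widehat\phi-\phi|+|d\widehat\phi-d\phi|<h$. If $h$ is
small enough, then $\widehat\phi$ is a bounded submersion with
$\Phi(d\widehat\phi)<2\ep$.
\end{proof}

\section{Examples}

\begin{example}
The orthogonal projection $\RR^m\to\RR^n$, $x\mapsto x'$, shows that
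sublinear growth cannot be relaxed in Corollary \ref{cor:Gromov}(i). As a
map between the unit balls with their Poincar\'e metrics, it has dilation
$(1-|x|^2)/(1-|x'|^2)$, which equals $1$ at the origin. So the constant in
Theorem \ref{th:Schwarz} is sharp for all $m\geq n\geq2$. For $n=2$,
composing the projection with the exponential function and with the
Weierstrass $\wp$-function shows that Theorems \ref{th:Picard}(i) and
\ref{th:ramified} are sharp.
\end{example}

\begin{example}\label{ex:order}
A harmonic map $\RR^m\to\RR^n$ of subquadratic growth is affine. We show that
there is no such gap for semiconformal maps. Write points of $\RR^3$ as
$(z,t)\in\CC\times\RR$, fix $\alpha>1$, and put
$$
s=1+\ii t,\qquad R=\sqrt{s^2+(\alpha^2-1)|z|^2},\qquad
\phi_\alpha(z,t)=z\,\frac{(\alpha s+R)^\alpha}{s+R}\,,
$$
using principal branches. The expression under the root is real only for
$t=0$, and is then positive. Hence $R$, $s+R$ and $\alpha s+R$ have positive
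real part, and $\phi_\alpha$ is real-analytic on all of $\RR^3$.

With $z=\rho e^{\ii\theta}\neq0$ we find
$$
\frac{\rho}{\phi_\alpha}\frac{\pa\phi_\alpha}{\pa\rho}
=\frac{s+\alpha R}{\alpha s+R}\,,\qquad
\frac1{\phi_\alpha}\frac{\pa\phi_\alpha}{\pa\theta}=\ii\,,\qquad
\frac1{\phi_\alpha}\frac{\pa\phi_\alpha}{\pa t}
=\frac{\ii(\alpha^2-1)}{\alpha s+R}\,.
$$
Since $(\alpha^2-1)\rho^2=R^2-s^2$, equation (\ref{eikonal}) reduces to
$$
(s+\alpha R)^2-(\alpha s+R)^2-(\alpha^2-1)(R^2-s^2)=0 ,
$$
which is an identity. By continuity, $\phi_\alpha$ is semiconformal on the
axis as well.

The imaginary parts of $R$ and $s$ both have the sign of $t$, and their real
parts are positive. So $|R+s|\geq|R-s|$, and therefore
$|R+s|^2\geq(\alpha^2-1)\rho^2$. It follows that
$|\phi_\alpha(x)|\leq C(1+|x|)^\alpha$. On the plane $t=0$,
$|\phi_\alpha|$ is asymptotic to a positive multiple of $\rho^\alpha$. Thus
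$\phi_\alpha$ has order of growth exactly $\alpha$. For $\alpha=2$ it is, up
to a constant factor, the entire example of Baird and Ghandour \cite{BG}.

Composing with orthogonal projections, we conclude that {\em for every
$m\geq3$ and every $\alpha>1$ there is a non-affine real-analytic
semiconformal map $\RR^m\to\RR^2$ whose order of growth is $\alpha$}.
\end{example}

\end{document}
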